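\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\cat}{\mathbf}
\newcommand{\Cb}{\mathbf{C}_{\mathrm b}}
\newcommand{\inprod}[2]{\langle #1\,|\,#2 \rangle}
\newcommand{\NN}{\mathbb N}

\begin{document}
\title{Axioms for categories of Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the dagger categories that have dagger biproducts, dagger equalisers, directed colimits of dagger monomorphisms, and a separator. They are the categories of self-dual Hilbert modules over monotone complete real C*-algebras, possibly enlarged by locally measurable morphisms. This removes simplicity from the Heunen--Kornell characterisation of Hilbert spaces, whose kernel axiom turns out to be redundant. We also settle a conjecture of Di~Meglio and Heunen: it fails for some separators, and holds for all sufficiently large ones.
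\end{abstract}
\maketitle

Heunen and Kornell recognise the category of Hilbert spaces by six axioms that make no mention of analysis~\cite{hk}. Five of them also hold for unitary representations of a group, and for modules over a von Neumann algebra. The remaining one supplies a simple separator, so that the scalars form a field and Sol\`er's Theorem~\cite{soler} applies. How much analysis survives without it? Do the other axioms admit exotic models, or do they already describe operator algebras? This article finds all the models that have a separator, simple or not. Each is built on a C*-algebra, and the only further freedom is a choice of unbounded operators from an explicit supply.

\section*{Axioms}

Let $\cat{C}$ be a locally small category. We write composition by juxtaposition and identities as $1$. The first four axioms below are taken from~\cite{hk}, with their labels.
\begin{enumerate}
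\item[(D)] There is a \emph{dagger}: a contravariant involutive functor $f\mapsto f^\dag$ that fixes objects. A \emph{dagger monomorphism} is a morphism $v$ with $v^\dag v=1$, and a \emph{unitary} is an invertible one.
\item[(B)] There are a zero object and binary \emph{dagger biproducts}: coproducts whose coprojections $i,j$ are dagger monomorphisms with $j^\dag i=0$.
\item[(E)] Each parallel pair has a \emph{dagger equaliser}: an equaliser given by a dagger monomorphism.
\item[(C)] The category of objects of $\cat C$ and dagger monomorphisms has \emph{directed colimits}.
\item[(G)] There is a \emph{separator}: an object $G$ such that, for each object $H$, the morphisms $G\to H$ are jointly epic.
\end{enumerate}
We call a category satisfying these five axioms a \emph{model}. Two axioms of~\cite{hk} are absent. Their axiom (K) says that every dagger monomorphism is a kernel. Their axiom (T) asks for a dagger monoidal structure whose unit is a simple monoidal separator; of this we keep only (G).

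We prove the following. Axiom (K) is a consequence of (D), (B), and (E) (Lemma~\ref{lem:negatives}). In any model, the dagger monomorphisms generate a copy of the category $\cat{Hilb}_A$ of self-dual Hilbert modules over a monotone complete real C*-algebra $A$, and every such $A$ occurs (Theorem~\ref{thm:bounded}). The models are exactly the categories, closed under daggers and sums, between $\cat{Hilb}_A$ and a certain category of fractions $\cat{Meas}_A$ (Theorem~\ref{thm:main}). Every model is the category of orthogonally complete modules over $\cat C(G,G)$ for a suitable separator $G$, but not for an arbitrary one (Theorem~\ref{thm:separators}). Hilbert spaces are the case in which a separator has exactly two dagger subobjects (Corollary~\ref{cor:hilb}).

\section*{Context}

Two lines of work meet here. The first examines the axioms of~\cite{hk}. Vicary studied (B) and (E)~\cite{vicary}, and Heunen added (K) to obtain a field of scalars~\cite{heunen}. Lack and Tobin removed the tensor product, keeping (K) and a simple separator, and so brought in the quaternions~\cite{lacktobin}. Paseka and Vetterlein replaced (E) and (K) by a decomposition axiom, assuming a dagger simple object whose vectors can be normalised~\cite{pasekavetterlein}. Di~Meglio and Heunen showed how to identify the scalars without Sol\`er's Theorem~\cite{dmh:fcon}.

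Closest to this article are two papers that assume no simple object. Di~Meglio developed the consequences of (D), (B), (E), and (K), including additivity, the order on endomorphisms, contractions, and a form of Douglas' Lemma~\cite{dimeglio}. Di~Meglio and Heunen added (C), called the result a \emph{Hilbert $*$-category}, and proved monotone completeness and orthogonal completeness~\cite{dmh}. They conjectured that a Hilbert $*$-category with a separator $G$ is equivalent, via $\cat C(G,-)$, to the category of orthogonally complete inner product modules over $\cat C(G,G)$~\cite[Section~1.4]{dmh}. We give short proofs of the facts that we need from these two papers, and mark them as such.

The second line starts from analysis. Self-dual completions of Hilbert modules are due to Paschke over von Neumann algebras~\cite{paschke}, and to Hamana and Lin over monotone complete C*-algebras~\cite{hamana,lin}; see also Frank~\cite{frank}. The corresponding categories, with Banach spaces of morphisms given in advance, are studied in~\cite{glr,henry}. By work of Dixon and of Zakirov and Chilin, the locally measurable operators form the largest extended von Neumann algebra with a given bounded part~\cite{dixon,zakirovchilin}; see also~\cite{chilin}. Theorem~\ref{thm:main} is a categorical counterpart of that result.

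\section*{Negatives}

Axiom (B) provides a commutative addition of parallel morphisms and a matrix calculus, in which the dagger is the conjugate transpose. Subtraction comes from inverting a single matrix.

\begin{lemma}\label{lem:negatives}
Under (D), (B), and (E), every morphism has an additive inverse, and (K) holds.
\end{lemma}
\begin{proof}
A morphism $m$ with a retraction $r$ is an equaliser of $mr$ and $1$. By (E) it is $vu$ for a dagger monomorphism $v$ and an isomorphism $u$, so $m^\dag m=u^\dag u$ is invertible. For an object $H$, apply this to the morphism $H\oplus H\to H\oplus H\oplus H$ given by
\[
m=\begin{pmatrix}1&0\\0&1\\1&1\end{pmatrix},\qquad\text{for which}\qquad m^\dag m=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
The first column $\binom ac$ of $(m^\dag m)^{-1}$ satisfies $2a+c=1$ and $a+2c=0$. Hence $1+3c=2(a+2c)=0$. So identities have additive inverses, and therefore all morphisms do. A dagger monomorphism $v$ is now a kernel of $1-vv^\dag$.
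\end{proof}

In particular, the models are precisely the Hilbert $*$-categories with a separator. From now on $\cat C$ satisfies (D), (B), (E), and (C). The rest of this section collects elementary facts, as in~\cite{dimeglio}.

Given $f\colon X\to H$, let $k$ be a dagger kernel of $f^\dag$ and $m$ a dagger kernel of $k^\dag$. Then $1-kk^\dag$ factors through $m$, so it equals $mm^\dag$. We call this the \emph{range projection} $[f]$. We have $[f]f=f$, and $gf=0$ if and only if $g[f]=0$. Hence $f=me$ where $e=m^\dag f$ is epic. Also $f^\dag f=0$ implies $f^\dag[f]=0$, and so $f=0$.

Call an endomorphism \emph{positive} if it has the form $f^\dag f$. Positive morphisms are closed under sums, by (B), and under $a\mapsto g^\dag ag$. If $a$ and $-a$ are both positive then $a=0$, by the previous paragraph. Thus the self-adjoint endomorphisms of each object are partially ordered.

For any $f$, the split monomorphism $\binom 1f$ is an isomorphism followed by a dagger monomorphism $\binom sa$. So $s$ is invertible, and
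\begin{equation}\label{eq:fraction}
f=as^{-1},\qquad s^\dag s+a^\dag a=1,\qquad (1+f^\dag f)^{-1}=ss^\dag .
\end{equation}
Taking $f$ to be a diagonal shows that positive integers are invertible. The homsets are therefore rational vector spaces, and positive rationals, being sums of squares, preserve positivity.

Call a subcategory \emph{admissible} if it contains all dagger monomorphisms and is closed under daggers and sums. It inherits (D), (B), (E), and (C), with the same biproducts and dagger equalisers. Indeed, biproducts are defined by equations, and the factorisation of $g$ through a dagger monomorphism $k$ can only be $k^\dag g$.

\section*{Gram matrices}

Our main tool constructs an object from prescribed inner products, in the manner of the Kolmogorov decomposition of a positive definite kernel. The first step is a form of Douglas' Lemma; compare~\cite{dimeglio}.

\begin{lemma}\label{lem:douglas}
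If $g$ is epic and $g^\dag g=h^\dag h$, then $h=vg$ for a unique dagger monomorphism $v$.
\end{lemma}
\begin{proof}
After factoring $h$ through its range we may assume that it is epic too. Let $p$ and $q$ be the range projections of $\binom gh$ and $\binom g{-h}$. The hypothesis gives $pq=0$. So $1-p-q$ annihilates both columns, hence also $\binom g0$ and $\binom 0h$, and is therefore zero. But $q$ is the conjugate of $p$ by $1\oplus(-1)$. Thus
\[
p=\frac12\begin{pmatrix}1&v^\dag\\v&1\end{pmatrix}
\]
for some $v$. Now $p^2=p$ gives $v^\dag v=1$, and $p\binom gh=\binom gh$ gives $vg=h$.
\end{proof}

The \emph{Gram matrix} of a set-indexed family $f_i\colon X_i\to H$ is $(f_i^\dag f_j)$. A matrix of morphisms $\gamma_{ij}\colon X_j\to X_i$ is \emph{positive} if, for each finite set $F$ of indices, its restriction $\gamma_F$ is a positive endomorphism of $\bigoplus_{i\in F}X_i$.

\begin{proposition}\label{prop:gram}
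Every positive matrix is the Gram matrix of a jointly epic family. If $(f_i)$ is jointly epic and $(g_i)$ has the same Gram matrix, then there is a unique dagger monomorphism $v$ with $vf_i=g_i$ for all $i$.
\end{proposition}
\begin{proof}
Write $\gamma_F=e_F^\dag e_F$ with $e_F\colon\bigoplus_{F}X_i\to H_F$ epic. For $F\subseteq F'$, Lemma~\ref{lem:douglas} gives a unique dagger monomorphism $H_F\to H_{F'}$ that carries $e_F$ to the restriction of $e_{F'}$. These form a directed diagram. Let $H$ be its colimit under (C), and let $f_i\colon X_i\to H$ be the induced family; its Gram matrix is $\gamma$. By Lemma~\ref{lem:douglas} again, any family $(g_i)$ with Gram matrix $\gamma$ determines a cocone, and hence a unique dagger monomorphism $v$ with $vf_i=g_i$.

To see that $(f_i)$ is jointly epic we adapt the argument for bases in~\cite{hk}. Suppose that $tf_i=0$ for all $i$, and let $k$ be a dagger kernel of $t$. Then $(k^\dag f_i)$ has Gram matrix $\gamma$, so $k^\dag f_i=vf_i$ for a dagger monomorphism $v$. Since $kvf_i=f_i$, uniqueness gives $kv=1$, and $t=tkv=0$. Finally, if $(g_i)$ is jointly epic as well, then the comparison $v$ is epic and hence unitary, so $(g_i)$ has the same universal property.
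\end{proof}

In particular, every family $(g_i)$ has a range projection, namely $p=vv^\dag$, with $tp=0$ if and only if $tg_i=0$ for all $i$. Applying the proposition to an identity matrix shows that the members of any set of objects are retracts of a single object.

\begin{lemma}\label{lem:riesz}
Let $f_i\colon X_i\to H$ have Gram matrix $\gamma$, and let $c_i\colon Y\to X_i$ and $b\colon Y\to Y$. If the bordered matrix $\left(\begin{smallmatrix}\gamma&c\\c^\dag&b\end{smallmatrix}\right)$ is positive, then there is $f\colon Y\to H$ with $f_i^\dag f=c_i$ for all $i$ and $f^\dag f\le b$.
\end{lemma}
\begin{proof}
Realise the bordered matrix by morphisms $g_i$ and $g$, and realise $\gamma$ by a jointly epic family $(e_i)$. Then $f_i=me_i$ and $g_i=ve_i$ for dagger monomorphisms $m$ and $v$. Take $f=mv^\dag g$.
\end{proof}

The next result is due to Di~Meglio and Heunen~\cite{dmh}, who derive it from their $\ell^2$-limits.

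\begin{proposition}\label{prop:monotone}
A directed set of self-adjoint endomorphisms with an upper bound has a supremum.
\end{proposition}
\begin{proof}
First let $L$ be a nonempty chain. Passing to a final segment and translating, assume that its members are positive. The matrix $\gamma_{ac}=\min(a,c)$ indexed by $L$ is positive: on $a_1\le\dots\le a_n$ it equals $\sum_j r_j^\dag(a_j-a_{j-1})r_j$, where $a_0=0$ and $r_j$ is the row of $j-1$ zeros followed by ones. Realise it by a jointly epic family $(f_a)$.

Let $b$ be an upper bound. The chain obtained by putting $b$ on top of $L$ also has a positive matrix, so Lemma~\ref{lem:riesz} gives $f$ with $f_a^\dag f=a$ for all $a\in L$ and $f^\dag f\le b$. The equations determine $f$, so $f$ does not depend on $b$. As $f^\dag f-a=(f-f_a)^\dag(f-f_a)\ge0$, the supremum of $L$ is $f^\dag f$.

The general case follows by induction on cardinality, because an infinite directed set is the union of a chain of directed subsets of smaller cardinality (Iwamura's Lemma, see~\cite{markowsky}).
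\end{proof}

\section*{Norms}

Call $f$ a \emph{contraction} if $f^\dag f\le1$, and \emph{bounded} if $f/q$ is a contraction for some rational $q>0$. Let $\|f\|$ be the infimum of these $q$.

A \emph{real C*-algebra} is a unital real Banach $*$-algebra in which $\|a^\dag a\|=\|a\|^2$ and $1+a^\dag a$ is invertible for all $a$. Its complexification is a C*-algebra, and its self-adjoint elements have the usual order and real functional calculus~\cite{goodearl}. We call it \emph{monotone complete} if, in the complexification, every directed set of self-adjoint elements with an upper bound has a supremum. This includes all real and complex von Neumann algebras, and all complex monotone complete C*-algebras~\cite{saitowright}.

\begin{proposition}\label{prop:cstar}
The bounded morphisms form the least admissible subcategory $\Cb$ of $\cat C$. They are the finite sums of morphisms $v^\dag w$ with $v$ and $w$ dagger monomorphisms. Each $\Cb(H,K)$ is a real Banach space. Each $\Cb(H,H)$ is a monotone complete real C*-algebra, whose order is that of $\cat C$.
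\end{proposition}
\begin{proof}
If $1-f^\dag f=d^\dag d$, then $f=v^\dag w$, where $w=\binom fd$ and $v$ is a coprojection. Conversely, every $v^\dag w$ is a contraction. So contractions are closed under daggers. They are clearly closed under negation and composition. They are closed under rational convex combinations $h=tf+(1-t)g$, because
\[
tf^\dag f+(1-t)g^\dag g-h^\dag h=t(1-t)(f-g)^\dag(f-g).
\]
This proves the first two claims, and makes $\|\cdot\|$ a submultiplicative, dagger-invariant seminorm over $\mathbb Q$.

By Proposition~\ref{prop:monotone}, the endomorphisms $1/n$ of an object have an infimum $c$. Since $2c=\inf 2/n=c$, we have $c=0$. Hence $\|f\|\le q$ if and only if $f^\dag f\le q^2$, for each rational $q\ge0$, and $\|\cdot\|$ is a norm. For self-adjoint $a$, the identities
\[
2(1\pm a)=(1\pm a)^2+(1-a^2),\qquad 2(1-a^2)=\textstyle\sum_\pm(1\mp a)(1\pm a)(1\mp a)
\]
show that $\|a\|\le1$ if and only if $-1\le a\le1$. In particular $\|f^\dag f\|=\|f\|^2$.

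Let $a_n$ be self-adjoint with $\|a_{n+1}-a_n\|\le2^{-n-1}$. Then $a_n-2^{-n}$ increases and $a_n+2^{-n}$ decreases, so the supremum $a$ of the former satisfies $\|a-a_n\|\le2^{-n}$. Completeness of $\Cb(H,K)$ follows by regarding $f$ as a corner of $\left(\begin{smallmatrix}0&f^\dag\\f&0\end{smallmatrix}\right)$. The action of $\mathbb Q$ now extends to $\mathbb R$ by continuity. By~\eqref{eq:fraction}, $(1+f^\dag f)^{-1}$ is bounded, so $\Cb(H,H)$ is a real C*-algebra. In either of the two orders, a self-adjoint contraction $a$ is positive if and only if $\|1-a\|\le1$, so the orders agree.

The complexification of $\Cb(H,H)$ is the commutant of the unitary $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in $\Cb(H\oplus H,H\oplus H)$. A directed subset with an upper bound there has a supremum in $\cat C$. This supremum is bounded, as it lies between two bounded morphisms. It is in the commutant, as conjugation by a unitary is an order automorphism.
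\end{proof}

Two familiar constructions are now available. For bounded $f$, factor $|f|=(f^\dag f)^{1/2}$ through its range and apply Lemma~\ref{lem:douglas}. This gives the \emph{polar decomposition} $f=w|f|$, with $w^\dag w=[f^\dag]$ and $ww^\dag=[f]$. If $f$ is monic then $w$ is a dagger monomorphism, and if $f$ is also epic then $w$ is unitary. Next, for bounded $s\ge0$ and $\varepsilon>0$, the \emph{spectral projection} $e=1-[(s-\varepsilon)_+]$ commutes with $s$, and satisfies $se\le\varepsilon e$ and $s(1-e)\ge\varepsilon(1-e)$. Hence
\begin{equation}\label{eq:spectral}
\|se\|\le\varepsilon,\qquad 1-e=st=ts\quad\text{for some $t$ with }\|t\|\le1/\varepsilon .
\end{equation}

\begin{lemma}\label{lem:matrix}
A self-adjoint $\gamma\colon H^{\oplus n}\to H^{\oplus n}$ is positive if $c^\dag\gamma c\ge0$ for all $c\colon H\to H^{\oplus n}$. The same holds for matrices over any real C*-algebra.
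\end{lemma}
\begin{proof}
Replacing $\gamma$ by $t\gamma t$ with $t=(1+\gamma^2)^{-1}$, we may assume by~\eqref{eq:fraction} that $\gamma$ is bounded. Let $c$ and $d$ be corresponding columns of $\gamma_-$ and $\gamma_-^{3/2}$. Then $0\le c^\dag\gamma c=-d^\dag d$, so $d=0$. Thus $\gamma_-=0$.
\end{proof}

\section*{Modules}

An \emph{inner product module} over an ordered $*$-ring is a right module with a Hermitian form, linear in the second variable, such that $\inprod xx$ is positive and vanishes only for $x=0$. Let $A$ be a monotone complete real C*-algebra. An inner product $A$-module $M$ has the norm $\|\inprod xx\|^{1/2}$. It is \emph{self-dual} if every continuous $A$-linear map $M\to A$ has the form $\inprod y-$, in which case it is complete. Continuous $A$-linear maps between self-dual modules have adjoints, and form the dagger category $\cat{Hilb}_A$. Every continuous $A$-linear map $\Phi$ satisfies Paschke's inequality~\cite{paschke}
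\begin{equation}\label{eq:paschke}
\inprod{\Phi x}{\Phi x}\le\|\Phi\|^2\inprod xx,
\end{equation}
as one sees by applying $\Phi$ to $x(\inprod xx+\varepsilon)^{-1/2}$.

We use the following theorem for \emph{complex} monotone complete $A$: every inner product module $M$ is a submodule of a self-dual module $\overline M$ such that $y\mapsto\inprod y-|_M$ is an isometric bijection from $\overline M$ to the continuous $A$-linear maps $M\to A$. See~\cite[Lemma~3.7]{lin}, and also~\cite{hamana} and~\cite[Theorem~4.7]{frank}.

\begin{lemma}\label{lem:completion}
Every inner product $A$-module $M$ is a submodule of a self-dual module $\overline M$ in which $M^\perp=0$. Every $A$-linear map $j$ from $M$ to a self-dual module $N$ that preserves inner products extends uniquely to a dagger monomorphism $\overline M\to N$.
\end{lemma}
\begin{proof}
Once $M^\perp=0$, a morphism out of $\overline M$ that vanishes on $M$ has zero adjoint. This gives uniqueness.

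Suppose that $A$ is complex. Define $r\colon N\to\overline M$ by $\inprod{rn}x=\inprod n{jx}$ for $x\in M$. Then $\|r\|\le1$ and $rjx=x$. By~\eqref{eq:paschke},
\[
\inprod{r^\dag x-jx}{r^\dag x-jx}=\inprod{r^\dag x}{r^\dag x}-\inprod xx\le0 .
\]
So $r^\dag$ extends $j$. As $rr^\dag-1$ vanishes on $M$, it is zero.

For general $A$, the complexification $M_{\mathbb C}$ is an inner product module over $A_{\mathbb C}$, because Gram matrices in $M$ are positive by Lemma~\ref{lem:matrix}. Let $L$ be its self-dual completion. Twisting the action and inner product of $L$ by the conjugation of $A_{\mathbb C}$ gives another self-dual module. So the conjugation of $M_{\mathbb C}$ extends to $L$, and the extension is an involution by uniqueness. Its fixed points form an inner product $A$-module $\overline M$ with complexification $L$. Splitting vectors and functionals into real and imaginary parts shows that a module is self-dual if and only if its complexification is. Hence $\overline M$ and $N_{\mathbb C}$ are self-dual. The extension $L\to N_{\mathbb C}$ of $j_{\mathbb C}$ commutes with the conjugations by uniqueness, so it restricts to $\overline M\to N$.
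\end{proof}

\section*{Equivalence}

A \emph{dagger equivalence} is a full and faithful functor that preserves daggers and reaches every object up to a unitary.

\begin{notation}
For a model $\cat C$ with separator $G$, put $A=\Cb(G,G)$. For an object $H$, let $\mathcal H$ be the right $A$-module $\Cb(G,H)$, with inner product $\inprod xy=x^\dag y$.
\end{notation}

\begin{theorem}\label{thm:bounded}
If $\cat C$ is a model with separator $G$, then $\Cb(G,-)\colon\Cb\to\cat{Hilb}_A$ is a dagger equivalence. Conversely, for each monotone complete real C*-algebra $A$, the category $\cat{Hilb}_A$ is a model with separator $A$ in which every morphism is bounded.
\end{theorem}
\begin{proof}
For any $x\colon G\to H$, the morphism $x(1+x^\dag x)^{-1}$ is bounded by~\eqref{eq:fraction}. So the members of $\mathcal H$ are jointly epic, and the functor is faithful. It takes daggers to adjoints.

Let $\Phi\colon\mathcal H\to\mathcal K$ be $A$-linear with $\|\Phi\|\le1$. The matrix $\big(x^\dag y-(\Phi x)^\dag\Phi y\big)$, indexed by $x,y\in\mathcal H$, is positive by~\eqref{eq:paschke} and Lemma~\ref{lem:matrix}. Add to it the Gram matrix of the family consisting of all $\Phi x$ and $1_K$. The result is the Gram matrix of $\mathcal H$, bordered by $c_x=(\Phi x)^\dag$ and $b=1_K$. Lemma~\ref{lem:riesz} gives a contraction $f\colon K\to H$ with $f^\dag x=\Phi x$ for all $x$. The case $K=G$ shows that $\mathcal H$ is self-dual, and the general case shows that the functor is full.

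Let $M$ be a self-dual module. The matrix $(\inprod xy)_{x,y\in M}$ is positive by Lemma~\ref{lem:matrix}, so it is the Gram matrix of a jointly epic family $f_x\colon G\to H$. The map $x\mapsto f_x$ from $M$ to $\mathcal H$ preserves inner products, and is therefore $A$-linear. Given $h\in\mathcal H$, self-duality provides $y\in M$ with $h^\dag f_x=\inprod yx=f_y^\dag f_x$ for all $x$. Then $h=f_y$. So $M\to\mathcal H$ is unitary.

For the converse, (D), (B), and (G) are clear. For (E), let $M$ be the null space of a morphism $\Phi$. Its inclusion extends to a dagger monomorphism $v$ on $\overline M$. Since $\Phi v$ vanishes on $M$, it is zero. So the image of $v$ is $M$, and $v$ is a dagger kernel of $\Phi$. For (C), apply Lemma~\ref{lem:completion} to the algebraic colimit. Finally, if $\Phi$ has operator norm at most $1$, the binomial series gives a self-adjoint square root of $1-\Phi^\dag\Phi$, so $\Phi$ is a contraction.
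\end{proof}

Thus the categories $\cat{Hilb}_A$ are characterised by our five axioms and one more: every morphism is a finite sum of morphisms $v^\dag w$ with $v$ and $w$ dagger monomorphisms. These axioms do not single out von Neumann algebras, since not every monotone complete C*-algebra is one~\cite{saitowright}.

\section*{Fractions}

It remains to account for unbounded morphisms. By~\eqref{eq:fraction} they are fractions of bounded ones, so we must find out what can be inverted. Call a monomorphism of $\cat{Hilb}_A$ a \emph{denominator} if all its pullbacks are epic. Denominators include the isomorphisms, and are closed under composition and pullback. A denominator has a polar decomposition $s=u|s|$ with $u$ unitary, so $s^\dag=u^\dag su^\dag$ is a denominator too.

We recall some facts from~\cite[Chapter~I]{gabrielzisman}. In an additive category with kernels, a class $\Sigma$ of monomorphisms that contains the isomorphisms and is closed under composition and pullback admits a calculus of right fractions. The category obtained by inverting $\Sigma$ is additive, and each of its morphisms has the form $as^{-1}$ with $s\in\Sigma$. The canonical functor is additive and preserves finite limits. It annihilates $a$ only if $as=0$ for some $s\in\Sigma$, so it is faithful if $\Sigma$ consists of epimorphisms.

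Let $\cat{Meas}_A\supseteq\cat{Hilb}_A$ be obtained by inverting all denominators. It is locally small, since by polar decomposition $s$ may be taken to be an endomorphism. The dagger extends to $\cat{Meas}_A$ by the universal property. We can now state the main result.

\begin{theorem}\label{thm:main}
A dagger category is a model if and only if it is dagger equivalent to a category $\cat D$ with
\[
\cat{Hilb}_A\subseteq\cat D\subseteq\cat{Meas}_A
\]
that is closed under daggers and sums, for some monotone complete real C*-algebra $A$. The bounded part of such a $\cat D$ is $\cat{Hilb}_A$. For a model $\cat C$, one may take $A=\Cb(G,G)$ for any separator $G$.
\end{theorem}
\begin{proof}
We first show that $\cat{Meas}_A$ is a model. It inherits (B). Taking daggers, each of its morphisms can also be written $t^{-1}b$. A dagger kernel of $b$ in $\cat{Hilb}_A$ is then a kernel of $t^{-1}b$, which gives (E). If $t^{-1}b$ annihilates every morphism from $A$, then $b=0$, which gives (G). If $as^{-1}$ is a dagger monomorphism, then $a^\dag a=s^\dag s$, so $a=vs$ for some $v$ in $\cat{Hilb}_A$ by Lemma~\ref{lem:douglas}. Hence $\cat{Meas}_A$ and $\cat{Hilb}_A$ have the same dagger monomorphisms, which gives (C). It also shows that every $\cat D$ as in the statement is admissible. So $\cat D$ is a model with separator $A$, and its bounded part is $\cat{Hilb}_A$ by Proposition~\ref{prop:cstar}.

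Conversely, let $\cat C$ be a model, and let $\Sigma$ consist of the bounded morphisms that are invertible in $\cat C$. These are monic and epic in $\Cb$. They are closed under composition, and under pullback because $\Cb\subseteq\cat C$ preserves finite limits. The functor $\Cb[\Sigma^{-1}]\to\cat C$ is full by~\eqref{eq:fraction}. It is faithful because it is additive and annihilates $as^{-1}$ only if $a=0$. So $\cat C=\Cb[\Sigma^{-1}]$.

The equivalence of Theorem~\ref{thm:bounded} sends $\Sigma$ to denominators, and so extends to an additive, dagger-preserving functor $F\colon\cat C\to\cat{Meas}_A$. This is faithful for the same reason. Let $\cat D$ consist of the morphisms $uF(f)u'$ with $u$ and $u'$ unitary. Since $F$ restricts to a dagger equivalence $\Cb\to\cat{Hilb}_A$, the class $\cat D$ contains $\cat{Hilb}_A$ and is closed under composition, daggers, and sums, and $F\colon\cat C\to\cat D$ is a dagger equivalence.
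\end{proof}

\section*{Measurability}

We next make the denominators explicit. An \emph{approximate kernel} of $s\colon H\to K$ in $\cat{Hilb}_A$ is a nonzero object $Z$ with dagger monomorphisms $v_n\colon Z\to H$ such that $\|sv_n\|\to0$.

The proof uses comparison of projections in the ring $\cat{Hilb}_A(H,H)$. Write $p\sim q$ if $p=w^\dag w$ and $q=ww^\dag$ for some $w$, write $p\precsim q$ if $p\sim q'\le q$, and write $z(p)$ for the least central projection above $p$. Call $p$ \emph{finite} if $p\sim q\le p$ implies $q=p$. By Proposition~\ref{prop:gram}, equivalences between two orthogonal families can be added, and the ring is a Baer $*$-ring. By polar decomposition, $[f]\sim[f^\dag]$. The following therefore hold~\cite[\S\S13, 14, 17]{berberian}.
\begin{enumerate}
\item[(i)] For all $p,q$ there is a central projection $z$ with $zq\precsim zp$ and $(1-z)p\precsim(1-z)q$.
\item[(ii)] If $1$ is finite, then $p\sim q$ implies $1-p\sim1-q$. Hence every element is $w|a|$ with $w$ unitary.
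\item[(iii)] A projection without nonzero finite subprojections dominates an orthogonal sequence of projections equivalent to it.
\end{enumerate}

\begin{proposition}\label{prop:denominators}
A morphism of $\cat{Hilb}_A$ is a denominator if and only if it is epic and has no approximate kernel.
\end{proposition}
\begin{proof}
Both conditions make the morphism monic and epic, so we may assume that it is a monic positive endomorphism $s$ of $H$. Let $e_m$ be its spectral projection for $\varepsilon=4^{-m}$. These projections decrease to $0$. We claim that a nonzero object $Z$ is an approximate kernel if and only if there are dagger monomorphisms
\begin{equation}\label{eq:embeddings}
u_m\colon Z\to H\quad\text{with}\quad e_mu_m=u_m\qquad(m\in\NN).
\end{equation}
Sufficiency is clear from~\eqref{eq:spectral}. For necessity, \eqref{eq:spectral} gives $\|(1-e_m)v_n\|<1$ for large $n$. Then $e_mv_n$ is monic, and its polar decomposition gives $u_m$.

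Suppose that $s$ has no approximate kernel. Let $c$ be its pullback along $x\colon Y\to H$, and let $k\colon Z\to Y$ be a dagger kernel of $c^\dag$. If $e_mxky=0$, then $xky$ factors through $s$ by~\eqref{eq:spectral}, so $ky$ factors through $c$, and hence $y=k^\dag ky=0$. Thus each $e_mxk$ is monic, and polar decomposition gives~\eqref{eq:embeddings}. So $Z=0$, and $c$ is epic.

Now let $s$ be a denominator. For any $x\colon Y\to H$, the pullback provides an epimorphism $c$ and a contraction $d$ with $xc=sd$. Therefore
\begin{equation}\label{eq:decay}
\|e_mxc\|\le4^{-m}\qquad(m\in\NN).
\end{equation}
Suppose that~\eqref{eq:embeddings} holds with $Z\ne0$. Then $r=u_0u_0^\dag$ is nonzero, and $r\precsim e_m$ for all $m$. We derive a contradiction in two cases.

\emph{Case 1: $r$ has a nonzero finite subprojection.} Shrinking $Z$, assume that $1_Z$ is finite. Using (ii), choose unitaries $w_m$ on $Z$ recursively so that
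\[
a_m=u_m^\dag\sum_{j<m}3^{-j}u_jw_j\qquad\text{satisfies}\qquad a_m=w_m|a_m|.
\]
Put $x=\sum_j3^{-j}u_jw_j$. Then $u_m^\dag x$ is within $3^{-m}/2$ of $w_m(|a_m|+3^{-m})$. With $c$ as in~\eqref{eq:decay},
\[
\tfrac12\,3^{-m}\|c\|\le\|u_m^\dag xc\|\le4^{-m}
\]
for all $m$. So the epimorphism $c$ is zero, and $Z=0$.

\emph{Case 2: $r$ has no nonzero finite subprojection.} By (i), neither has $z(r)$. Put $p_n=e_n-e_{n+1}$. We first show, for any projection $q$ and central projections $z_n$, that
\begin{equation}\label{eq:limsup}
z_nq\precsim p_n\text{ for all }n\qquad\Longrightarrow\qquad \Big(\inf_m\sup_{n\ge m}z_n\Big)q=0 .
\end{equation}
Choose $y_n=p_ny_n$ with $y_n^\dag y_n=z_nq$, put $x=\sum_n2^{-n}y_n$, and take $c$ as in~\eqref{eq:decay}. Then $\|z_nqc\|=2^n\|y_n^\dag xc\|\le2^{-n}$. So every $z_n$ with $n\ge m$ annihilates $(qcc^\dag q-4^{-m})_+$, and hence so does their supremum. That is, $\|(\sup_{n\ge m}z_n)qc\|\le2^{-m}$. As $c$ is epic, \eqref{eq:limsup} follows.

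Let $q\le z(r)$. By (i) choose central $z_n$ with $z_nq\precsim z_np_n$ and $(1-z_n)p_n\precsim(1-z_n)q$. Put $z'_m=1-\sup_{n\ge m}z_n$. Then $z'_mp_n\precsim z'_mq$ for all $n\ge m$. Since $e_m=\sup_{n\ge m}p_n$, additivity and (iii) give
\[
z'_mr\precsim z'_me_m\precsim z'_mq .
\]
By~\eqref{eq:limsup}, the $z'_m$ increase to a central projection above $q$. Adding over their successive differences gives $z(q)r\precsim q$. For $q=z(r)p_n$ this yields $z(p_n)r\precsim p_n$. Now apply~\eqref{eq:limsup} with $q=r$ and $z_n=z(p_n)$. Since $\sup_{n\ge m}z(p_n)\ge z(e_m)\ge r$ for all $m$, we get $r=0$.
\end{proof}

This explains the name $\cat{Meas}_A$. Suppose that $A$, and hence $\cat{Hilb}_A(H,H)$~\cite{paschke}, is a complex von Neumann algebra. With $s$ and $e_n$ as above, let $z_n$ be the largest central projection for which $z_ne_n$ is finite. The operator $s^{-1}$ is \emph{locally measurable} precisely when $\sup z_n=1$~\cite{yeadon}. In that case, normality of the centre-valued trace shows that only $r=0$ satisfies $r\precsim e_m$ for all $m$. Otherwise, any countably decomposable $r\le1-\sup z_n$ does so. Hence $\cat{Meas}_A(H,H)$ is the algebra of locally measurable operators. For a factor of type $\mathrm{II}_1$, the ring $\cat{Meas}_A(A,A)$ consists of all affiliated operators. For a factor of type $\mathrm I$ or $\mathrm{III}$ we have $\cat{Meas}_A=\cat{Hilb}_A$, so $A$ determines the model.

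\section*{Separators}

We turn to the conjecture of Di~Meglio and Heunen. Let $\cat C$ be a model with separator $G$, and put $R=\cat C(G,G)$. For an orthogonal family $(y_j)$ in an inner product $R$-module and a finite set $F$ of indices, write $y_F=\sum_{j\in F}y_j$ and $b_F=\inprod{y_F}{y_F}$. An \emph{order sum} of the family is an element $y$ with $\inprod y{y_j}=\inprod{y_j}{y_j}$ for all $j$ and $\inprod yy=\sup_Fb_F$. The first condition alone implies
\begin{equation}\label{eq:bessel}
\inprod{y-y_F}{y-y_F}=\inprod yy-b_F .
\end{equation}
The module is \emph{orthogonally complete} if an order sum exists whenever the $b_F$ have an upper bound~\cite{dmh}. Let $\cat{Orth}_R$ be the dagger category of these modules and adjointable maps. The conjecture says that $\cat C(G,-)\colon\cat C\to\cat{Orth}_R$ is an equivalence.

\begin{lemma}\label{lem:orth}
The functor $\cat C(G,-)\colon\cat C\to\cat{Orth}_R$ is well defined and faithful, and reaches every object up to a unitary. It is full if and only if every morphism $f$ with $\cat C(G,f)$ bijective is invertible.
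\end{lemma}
\begin{proof}
Faithfulness is axiom (G). Orthogonal completeness of $\cat C(G,H)$ is proved in~\cite{dmh}; here is a direct argument. Let $b=\sup b_F$, and border the Gram matrix of $(y_j)$ by $c_j=y_j^\dag y_j$ and $b$. On $F$ this is the Gram matrix of $(y_j)_{j\in F}$ and $y_F$, with $b-b_F$ added in the corner, so it is positive. Lemma~\ref{lem:riesz} and~\eqref{eq:bessel} give an order sum.

Let $M$ be orthogonally complete. By Lemma~\ref{lem:matrix} and Proposition~\ref{prop:gram} we may regard $M$ as a jointly epic submodule of some $\cat C(G,H)$. Each nonzero $x\in M$ has a multiple that is a nonzero partial isometry: pass to $x(1+x^\dag x)^{-1}$, and then use polar decomposition and~\eqref{eq:spectral} with small $\varepsilon$. Take a maximal orthogonal family $(u_j)$ of nonzero partial isometries in $M$, and let $p$ be its range projection. No nonzero element of $M$ is orthogonal to all $u_j$.

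For $h\colon G\to H$, the elements $y_j=u_j(u_j^\dag h)$ of $M$ are orthogonal, and $b_F\le h^\dag h$. Let $y\in M$ be their order sum. If $t$ is a contraction and $ty_F=c$ for all large $F$, then $(ty-c)^\dag(ty-c)\le y^\dag y-b_F$ for these $F$ by~\eqref{eq:bessel}, so $ty=c$. Taking $t=u_j^\dag$ and $t=1-p$ gives
\[
u_j^\dag(h-y)=0,\qquad py=y .
\]
If $h\in M$, the first equation forces $h=y$, so $ph=h$. As $M$ is jointly epic, $p=1$. But then the first equation forces $h=y$ for every $h$. Thus $M=\cat C(G,H)$.

Suppose that bijectivity implies invertibility, and let $\Phi\colon\cat C(G,H)\to\cat C(G,K)$ have adjoint $\Psi$. Let $\binom sa$ be a dagger kernel of the range projection of the family $\binom{-\Psi y}{y}$, where $y\in\cat C(G,K)$. A morphism $\binom x{x'}\colon G\to H\oplus K$ factors through it if and only if $y^\dag x'=y^\dag\Phi x$ for all $y$, that is, $x'=\Phi x$. So $\cat C(G,s)$ is bijective, $s$ is invertible, and $\Phi=\cat C(G,as^{-1})$.

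Conversely, let $\cat C(G,f)$ be bijective. Then $f$ is monic and epic. By~\eqref{eq:fraction} and polar decomposition, $f$ is a positive contraction $s$ up to composition with isomorphisms. The inverse of the self-adjoint bijection $\cat C(G,s)$ is self-adjoint. If the functor is full, this inverse comes from an inverse of $s$.
\end{proof}

\begin{theorem}\label{thm:separators}
Every model $\cat C$ has a separator $G_0$ such that $\cat C(G,-)\colon\cat C\to\cat{Orth}_{\cat C(G,G)}$ is a dagger equivalence whenever $G_0$ is a retract of $G$. On the other hand, there are inequivalent models whose separators have the same ordered $*$-ring of endomorphisms.
\end{theorem}
\begin{proof}
Fix a separator $G_1$, and let $S$ be the set of sequences in $\Cb(G_1,G_1)$. For positive contractions $s$ and $s'$, on any objects, say that $s'$ \emph{contains} $s$ if $s'v=vs$ for a dagger monomorphism $v$.

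Let $s$ act on $H$. For bounded $x\colon G_1\to H$, the range projection of $(s^nx)_{n\in\NN}$ commutes with $s$. Choose a maximal family of nonzero $x_j$ for which these projections are orthogonal. Then $(s^nx_j)_{n,j}$ is jointly epic. For $\sigma\in S$, let $\kappa_s(\sigma)$ be the cardinality of the set of $j$ with $(x_j^\dag s^nx_j)_n=\sigma$. If $\kappa_s\le\kappa_{s'}$ pointwise, then the family $(s^nx_j)$ has the same Gram matrix as a part of the corresponding family for $s'$. So $s'$ contains $s$, by Proposition~\ref{prop:gram}.

We claim that there is a \emph{set} $T$ of noninvertible positive contractions such that every noninvertible positive contraction contains a member of $T$. Put $\lambda=|S|+\aleph_0$. If the claim fails, transfinite recursion gives noninvertible $s_\alpha$, for $\alpha<(2^\lambda)^+$, none of which contains an earlier one. Colour each pair $\alpha<\beta$ by some $\sigma\in S$ with $\kappa_{s_\alpha}(\sigma)>\kappa_{s_\beta}(\sigma)$. By the Erd\H{o}s--Rado Theorem~\cite{erdosrado}, any colouring of the pairs from $(2^\lambda)^+$ with $\lambda$ colours has an infinite homogeneous set. This yields an infinite decreasing sequence of cardinals, which proves the claim.

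Let $G_0$ have as retracts $G_1$ and the domains of all members of $T$. Let $G_0$ be a retract of $G$, so that $G$ is a separator. By Lemma~\ref{lem:orth} and the reduction at the end of its proof, it suffices to show that a positive contraction $s'$ with $\cat C(G,s')$ bijective is invertible. If it is not, then $s'v=vs$ with $s\in T$ and $v$ a dagger monomorphism. The domain of $v$ is a retract of $G$, so $v=s'g$ for some $g$. Then $1=v^\dag s'g=sv^\dag g$. Being self-adjoint, $s$ is invertible, a contradiction.

For the second statement, let $\cat P=(\cat{Hilb}_{\mathbb C})^\NN$, a model with separator $G=(\mathbb C,\mathbb C,\dots)$. Let $\cat D\subseteq\cat P$ consist of the morphisms of the form
\[
(b_n+r_n)_n\qquad\text{with}\qquad\sup_n\|b_n\|<\infty,\qquad\sup_n\operatorname{rank}r_n<\infty .
\]
This is an admissible subcategory, and $\cat D(G,H)=\cat P(G,H)$ for every $H$. So $\cat D$ is a model with separator $G$, and $R=\mathbb C^\NN$ in both cases. In either category, a natural endomorphism of the identity functor is determined by its component in $R$, and acts on every object by that sequence of scalars. On $(\ell^2,\ell^2,\dots)$, such a sequence lies in $\cat D$ only if it is bounded. So these natural endomorphisms form the ring $\mathbb C^\NN$ for $\cat P$, and $\ell^\infty$ for $\cat D$. The first ring is von Neumann regular and the second is not, so $\cat P$ and $\cat D$ are inequivalent.
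\end{proof}

Concretely, $\cat D(G,-)$ is not full: it misses multiplication by $(n)_n$ on $(\ell^2,\ell^2,\dots)$. Since $R$ does not determine the model, no other choice of modules or maps can rescue the conjecture for arbitrary separators.

\section*{Hilbert spaces}

We now specialise the classification. The condition on $G$ below concerns only subobjects represented by dagger monomorphisms, so it is weaker than the simplicity assumed in~\cite{hk,lacktobin}.

\begin{corollary}\label{cor:hilb}
A dagger category is dagger equivalent to $\cat{Hilb}_{\mathbb R}$, $\cat{Hilb}_{\mathbb C}$, or $\cat{Hilb}_{\mathbb H}$ if and only if it satisfies (B), (E), and (C), and has a separator $G$ with exactly two dagger subobjects. None of these four conditions follows from the other three.
\end{corollary}
\begin{proof}
Necessity is clear. Conversely, the only projections in $A\neq0$ are $0$ and $1$. For self-adjoint $a$ and real $t$, considering $[(a-t)_+]$ shows that $a\le t$ or $a\ge t$. So $a$ is a real number. Thus $x+x^\dag$, $x^\dag x$, and $xx^\dag$ are real for all $x\in A$. It follows that $A$ is a division algebra, so it is $\mathbb R$, $\mathbb C$, or $\mathbb H$ by the Gelfand--Mazur Theorem, and that the dagger is the usual conjugation. Self-dual $A$-modules are then Hilbert spaces. An operator with dense range and no approximate kernel is invertible, so $\cat{Meas}_A=\cat{Hilb}_A$ by Proposition~\ref{prop:denominators}. Apply Theorem~\ref{thm:main}.

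Sets and partial injections fail only (B). Sets and integer matrices with finitely supported rows and columns fail only (E); here the dagger monomorphisms are the signed injections, which have directed colimits. Finite-dimensional Hilbert spaces fail only (C). The category $\cat{Hilb}_{\mathbb C}\times\cat{Hilb}_{\mathbb C}$ fails only the last condition.
\end{proof}

\section*{Tensor products}

To finish, we restore axiom (T) without its simplicity clause. So let $\cat C$ be a model with a monoidal structure whose coherence isomorphisms are unitary, such that $(f\otimes g)^\dag=f^\dag\otimes g^\dag$. Assume that the morphisms $h\otimes k\colon I\simeq I\otimes I\to H\otimes K$ are jointly epic for all $H$ and $K$. The case $K=I$ shows that $I$ is a separator, and we take $G=I$.

\begin{theorem}\label{thm:tensor}
The algebra $A$ is commutative. The map $(h,k)\mapsto h\otimes k$ exhibits $\Cb(I,H\otimes K)$ as the self-dual completion of $\mathcal H\otimes_A\mathcal K$ modulo null vectors. For this tensor product of modules, the equivalence $\Cb\to\cat{Hilb}_A$ is monoidal.
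\end{theorem}
\begin{proof}
Endomorphisms of a monoidal unit commute. Suppressing unitors, $h\otimes k=(h\otimes1)k=(1\otimes k)h$, so the map is bilinear over $\cat C(I,I)$. Also $\inprod{h\otimes k}{h'\otimes k'}=\inprod h{h'}\inprod k{k'}$. So the algebraic tensor product modulo null vectors is a submodule $M$ of $\Cb(I,H\otimes K)$. Each morphism out of $I$ is a bounded one times a scalar, so $M$ is jointly epic and $M^\perp=0$. The dagger monomorphism $\overline M\to\Cb(I,H\otimes K)$ of Lemma~\ref{lem:completion} is therefore unitary. Tensor products of contractions are contractions, by their description as $v^\dag w$, so $\otimes$ restricts to $\Cb$. Finally, $f\otimes g$ and the coherence isomorphisms act on elementary tensors in the usual way, and are determined by that action.
\end{proof}

Corollary~\ref{cor:hilb} and Theorem~\ref{thm:tensor} together recover the theorem of Heunen and Kornell, without axiom (K) and without Sol\`er's Theorem.

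\end{document}
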